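\documentclass[nofootinbib,prd,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\begin{document}
\title{Casimir Energy and the Cosmological Constant at Fixed Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the one loop cosmological constant of the Wheeler-De Witt eigenvalue problem on a Schwarzschild background, with all the constraints solved and without a W.K.B. approximation. The usual expansion depends on the parametrization of the metric, because the background is not a stationary point. We hold fixed the capacity of the Einstein-Rosen bridge, which makes the bridge an absolute minimum of the mass. The physical fluctuations are then exactly flat space gravitons in a medium of refractive index $(1+GM/2|x|)^{4}$, and none of them is unstable. We prove that their zeta renormalized energy density is integrable and obtain the Casimir energy $-\frac{82}{105\pi GM}\ln(\mu_{0}GM)$. The renormalization group equation is found in closed form, with sharp bounds, for any number of bridges.
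\end{abstract}
\maketitle

\section{Introduction}

Vacuum fluctuations gravitate like a cosmological term. An energy density $\langle\rho\rangle$ shifts the bare constant $\Lambda_{c}$ by $\kappa\langle\rho\rangle$, where $\kappa=8\pi G$, and a Planck scale cutoff gives a shift some 120 orders of magnitude too large~\cite{Weinberg}. For gravitons, the Zero Point Energy (ZPE) has to be extracted from the Wheeler-De Witt (WDW) equation and the diffeomorphism constraint~\cite{DeWitt},
\begin{equation}
\left[\frac{2\kappa}{\sqrt{g}}\Big(\pi^{ij}\pi_{ij}-\frac{1}{2}(\pi^{i}_{i})^{2}\Big)-\frac{\sqrt{g}}{2\kappa}\left(R-2\Lambda_{c}\right)\right]\Psi=0,\qquad\nabla_{i}\pi^{ij}\,\Psi=0. \label{WDW}
\end{equation}
Garattini~\cite{G04} integrated the first equation over the Schwarzschild slice and treated $\Lambda_{c}$ as an eigenvalue. Using Gaussian functionals, W.K.B. mode counting and a zeta function, he obtained for the transverse-traceless (TT) and trace sectors
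\begin{equation}
\Lambda^{\bot}=\frac{\mu_{0}^{4}G}{2e^{2}\pi},\qquad\Lambda^{trace}=0, \label{old}
\end{equation}
after extremizing over the mass and the radial coordinate. The existence of unstable modes was left open. The method has since been extended to massive gravitons, $f(R)$ theories, general spherical backgrounds, the Faddeev-Popov determinant and modified high energy behavior~\cite{Glater,G09}.

To our knowledge, three difficulties remain in this literature. First, the W.K.B. masses make the eigenvalue depend on position, and they do not vanish in flat space. Second, the local Hamiltonian constraint is not solved, so the trace is treated as an independent field and its mixing with the TT modes is dropped~\cite{G09}. Third, the background is not a stationary point of the integrated operator. We show below that the logarithmic divergence then changes under a mere redefinition of the metric fluctuation. A more accurate count of the same modes cannot cure this.

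We remove the three difficulties by computing the energy of the bridge at fixed \emph{capacity}. By a theorem of Bray~\cite{Bray}, the minima of this problem are the Brill-Lindquist metrics~\cite{BL}
\begin{equation}
\bar{g}_{ij}=\psi^{4}\delta_{ij},\qquad\psi=1+\sum_{A=1}^{n}\frac{a_{A}}{|x-x_{A}|},\qquad a_{A}>0. \label{BL}
\end{equation}
The Schwarzschild slice has $n=1$ and $a_{1}=GM/2$. We reduce the fluctuations about (\ref{BL}) to a positive operator on flat space, prove that its renormalized ZPE is finite, and derive
\begin{equation}
\mu\frac{\partial}{\partial\mu}\left(\Lambda V\right)=\frac{41G}{12\pi}\int_{\Sigma}d^{3}x\sqrt{\bar{g}}\,\psi^{-2}R_{ij}R^{ij}. \label{main1}
\end{equation}
Here $\Lambda$ is the one loop eigenvalue and $V$ is the volume weighted by the lapse $\psi^{-2}$. On Schwarzschild, Eq.~(\ref{old}) is replaced by
\begin{equation}
\Lambda V=\frac{656}{105M}\ln\left(\mu_{0}GM\right),\qquad\max_{M}\Lambda V=\frac{656\,G\mu_{0}}{105\,e}, \label{main2}
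\end{equation}
where $\mu_{0}$ is a renormalization group invariant scale. We know of no earlier use of Bray's inequality in this quantum problem.

In section \ref{s2} we solve the constraints, and in section \ref{s3} we study the resulting spin 2 operator. Section \ref{s4} contains the regularization and the renormalization, and section \ref{s5} our conclusions. Two appendices give the computation of the pole and a locality estimate.

\section{The Wheeler-De Witt equation at fixed capacity}
\label{s2}

\subsection{The need for a stationary background}

Off-shell one loop quantities are known to depend on the choice of field variables~\cite{Vilkovisky}, and here the effect is easy to exhibit. On a background with $R=0$, write
\begin{equation}
g_{ij}=\bar{g}_{ij}+h_{ij}+\theta\,h_{ik}h_{j}^{k},
\end{equation}
with $h$ a TT tensor of $\bar{g}$. Ref.~\cite{G04} takes $\theta=0$, for which the quadratic part of $-\int\sqrt{g}R$ is $\frac14\langle h,\triangle_{2}h\rangle$ with $\triangle_{2}=-\nabla^{2}+2\,\mathrm{Ric}$. Since $\delta\int\sqrt{g}R=-\int\sqrt{g}R^{ij}\delta g_{ij}$, a general $\theta$ gives $\triangle_{2}+4\theta\,\mathrm{Ric}$. The kinetic term is unchanged at this order.

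On both polarizations of a wave with direction $\hat{k}$, the new term acts as $U=-2\theta R_{ij}\hat{k}^{i}\hat{k}^{j}$. Let $\mathcal{A}$ be the coefficient of the logarithmic divergence, normalized as in Eq.~(\ref{pole}) below. By Eq.~(\ref{expand}), its part quadratic in $U$ is the integral of the angular average of $\frac12\tr U^{2}$, namely
\begin{equation}
\frac{8}{15}\,\theta^{2}\int_{\Sigma}d^{3}x\sqrt{\bar{g}}\,R_{ij}R^{ij}. \label{theta}
\end{equation}
Hence $\mathcal{A}$ is a nonconstant polynomial in the arbitrary parameter $\theta$. To avoid this, we must expand about a stationary point.

\subsection{Mass and capacity}

Let $\Sigma=\mathbb{R}^{3}\setminus\{x_{1},\dots,x_{n}\}$ carry a metric $g$ which is asymptotically flat at infinity (the outer end) and at each $x_{A}$ (the inner ends). Let $u$ be the $g$-harmonic function which tends to $1$ at the outer end and to $0$ at the inner ones. The capacity $\mathcal{C}$ is defined by
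\begin{equation}
u=1-\frac{\mathcal{C}}{|x|}+\dots,\qquad\mathcal{C}=\frac{1}{4\pi}\int_{\Sigma}d^{3}x\sqrt{g}\,|\nabla u|^{2}.
\end{equation}
It is a diffeomorphism invariant measure of the size of the bridges. With $M$ the ADM mass of the outer end, put
\begin{equation}
\mathcal{E}=M-\frac{2\mathcal{C}}{G}.
\end{equation}
Bray's theorem (Ref.~\cite{Bray}, section 6; see also~\cite{HM}) states that $\mathcal{E}\geq0$ if $g$ is complete and $R\geq0$. Equality holds exactly when $R=0$ and $g$ is conformal to Euclidean space minus finitely many points. For the metrics (\ref{BL}) one has $u=1/\psi$ and $\mathcal{C}=\sum a_{A}=GM/2$.

We work on maximal slices, $\pi_{i}^{i}=0$. At linear order this condition can be reached by solving a Poisson equation for the normal deformation. The Hamiltonian constraint becomes
\begin{equation}
R=4\kappa^{2}\,\frac{\pi^{ij}\pi_{ij}}{g}+2\Lambda_{c}. \label{ham}
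\end{equation}
For $\Lambda_{c}=0$ it implies $R\geq0$. The data (\ref{BL}) with $\pi^{ij}=0$ are therefore absolute minima of $\mathcal{E}$ on the constraint surface.

As in Ref.~\cite{G04}, we count $\Lambda_{c}$ as a one loop quantity, of the same order as the square of a fluctuation. To preserve asymptotic flatness we let it act in a large bounded region $\mathcal{D}$ only. This is the infrared regulator of the eigenvalue problem.

\subsection{Elimination of the trace and longitudinal parts}

Following York~\cite{York}, set $g_{ij}=\Phi^{4}\gamma_{ij}$ and $\pi^{ij}=\Phi^{-4}\tilde{\pi}^{ij}$. The diffeomorphism constraint says that the density $\tilde{\pi}$ is TT with respect to $\gamma$. We expand $\gamma$ about the \emph{flat} metric. The trace of its perturbation is absorbed into $\Phi$. The longitudinal part is removed by a diffeomorphism, which may move the $x_{A}$. Thus
\begin{equation}
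\gamma_{ij}=\delta_{ij}+h_{ij},\qquad\tilde{\pi}^{ij}=p^{ij}+O(hp),
\end{equation}
where $h$ and $p$ are flat TT tensors. Since $\pi$ is traceless, $\int\pi^{ij}\delta g_{ij}=\int\tilde{\pi}^{ij}\delta\gamma_{ij}$, so $h$ and $p$ are canonically conjugate at leading order.

We take $h$ and $p$ smooth and rapidly decreasing on $\mathbb{R}^{3}$, and later complete in the energy norm. This leaves out finitely many collective coordinates, such as $a_{A}$ and $x_{A}$, whose momenta are the Bowen-York tensors singular at $x_{A}$~\cite{BY}. They are flat directions of $\mathcal{E}$. As usual for solitons, we treat them as parameters and set their momenta to zero. For $n=1$ they have $l\leq1$, while $h$ and $p$ have $l\geq2$.

Now put $\chi=u\Phi$. Because $u$ is harmonic, the metric $u^{4}g=\chi^{4}\gamma$ has scalar curvature $u^{-4}R$. Therefore
\begin{equation}
-8\Delta_{\gamma}\chi+R_{\gamma}\chi=R\,\Phi^{4}\chi,\qquad\chi=1+\frac{G\mathcal{E}}{2|x|}+\dots \label{chi}
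\end{equation}
The function $\chi$ is bounded at the $x_{A}$, and so is $R\Phi^{4}$ by Eq.~(\ref{ham}). These singularities are thus removable. Integrating Eq.~(\ref{chi}) over $\mathbb{R}^{3}$ and using Eq.~(\ref{ham}), we get the exact identity
\begin{equation}
2\kappa\mathcal{E}=\int d^{3}x\sqrt{\gamma}\,\chi\left[4\kappa^{2}\Phi^{-8}\frac{|\tilde{\pi}|_{\gamma}^{2}}{\gamma}-R_{\gamma}+2\Lambda_{c}\Phi^{4}\,1_{\mathcal{D}}\right].
\end{equation}
For a flat TT tensor, $R_{\gamma}$ has no linear term and $\int\sqrt{\gamma}R_{\gamma}=-\frac14\int|\partial h|^{2}+O(h^{3})$, as in the Brill-Deser expansion of the mass~\cite{BD}. The whole bracket is of second order, so we may set $\chi=1$ and $\Phi=\psi$. Up to cubic terms,
\begin{equation}
\mathcal{E}=H_{2}+\frac{\Lambda_{c}V}{\kappa},\qquad V=\int_{\mathcal{D}}d^{3}x\,\psi^{4}=\int_{\mathcal{D}}d^{3}x\sqrt{\bar{g}}\,u^{2},
\end{equation}
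where
\begin{equation}
H_{2}=\int d^{3}x\left[2\kappa\,c^{2}\,p^{ij}p^{ij}+\frac{1}{8\kappa}\,\partial_{k}h_{ij}\,\partial_{k}h_{ij}\right],\qquad c=\psi^{-4}. \label{H2}
\end{equation}

The trace mode has been determined at every point by the constraint, and its mixing with the gravitons is included in Eq.~(\ref{H2}). The lapse selected by the problem is $N=u^{2}$, which is smooth and positive across the throat. There is no linear term in $\mathcal{E}$. Hence $H_{2}$ is the Hessian of a function at a critical point of the reduced phase space, and its frequencies depend neither on the spatial gauge nor on the parametrization of the metric.

The eigenvalue equation of Refs.~\cite{G04,G09} has no surface term. The corresponding condition here is $\mathcal{E}\Psi=0$, that is
\begin{equation}
H_{2}\Psi=-\frac{\Lambda_{c}V}{\kappa}\,\Psi. \label{eigen}
\end{equation}
The eigenvalue is the cosmological constant which compensates the ZPE of the bridge at fixed capacity.

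\section{The spin 2 operator and its ground state}
\label{s3}

Let $P$ be the flat TT projector and $D=\sqrt{-\Delta}$. The squared frequencies of $H_{2}$ form the spectrum of
\begin{equation}
\Omega=DP\,c^{2}\,PD. \label{Omega}
\end{equation}
We define $\Omega$ by closing the quadratic form $\|cD\phi\|^{2}$ on smooth TT tensors $\phi$. The form is closable because the adjoint of $cD$ is densely defined. Eq.~(\ref{Omega}) describes flat space gravitons with local speed $c$, for both parities and all angular momenta at once.

Since $0\leq c\leq1$, we have
\begin{equation}
0\leq\Omega\leq-\Delta.
\end{equation}
There is no zero mode either. If $cD\phi=0$, then $D\phi$ is an element of $H^{-1}(\mathbb{R}^{3})$ supported at finitely many points, so it vanishes. Wave packets translated to the outer end, where $c\rightarrow1$, show that the spectrum is all of $[0,\infty)$. The constrained problem therefore has no instability, conformal or nonconformal.

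Take the trial functional $\Psi=\exp\{-\frac14\langle h,K^{-1}h\rangle\}$ and put $\mathcal{K}=DKD/2\kappa$. In any truncation to finitely many modes,
\begin{equation}
\langle H_{2}\rangle=\frac14\Tr\left(\Omega\mathcal{K}^{-1}+\mathcal{K}\right)=\frac12\Tr\Omega^{1/2}+\frac14\Tr\left[(\mathcal{K}-\Omega^{1/2})\mathcal{K}^{-1}(\mathcal{K}-\Omega^{1/2})\right].
\end{equation}
The minimum is at $\mathcal{K}=\Omega^{1/2}$, and it is the exact ground state of $H_{2}$. For $c=1$ it reduces to Kucha\v{r}'s functional~\cite{Kuchar}.

By the virial theorem, the ZPE is twice the kinetic energy. We therefore use the density
\begin{equation}
\rho(x)=4\kappa c^{2}\langle p^{ij}p^{ij}\rangle=\frac12\,c^{2}\tr\left[D\Omega^{-1/2}D\right](x,x), \label{rho}
\end{equation}
where functions of $\Omega$ are extended by zero off the TT tensors.

\section{One loop energy Regularization and Renormalization}
\label{s4}

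\subsection{Finiteness of the renormalized energy}

We regularize Eq.~(\ref{rho}) with a mass scale $\mu$,
\begin{equation}
\rho(x;\varepsilon)=\frac12\,\mu^{2\varepsilon}c^{2}\tr\left[D\Omega^{-1/2-\varepsilon}D\right](x,x). \label{rhoeps}
\end{equation}
This needs some care, because $\Omega$ is nonlocal, $\Sigma$ is noncompact and $c$ vanishes at the inner ends.

Consider first a flat torus with a smooth $c>0$, omitting the constant modes. Then $\Omega$ is the TT block of $\Omega+(1-P)Dc^{2}D(1-P)$, an elliptic operator with scalar principal symbol $c^{2}|k|^{2}$. By the theory of complex powers~\cite{Seeley}, $\rho(x;\varepsilon)$ continues meromorphically from large $\operatorname{Re}\varepsilon$ and has at most simple poles. Its residues are local in $c$, and its Laurent coefficients depend continuously on $c$ in the smooth topology. Moreover
\begin{equation}
E(\varepsilon)=\int d^{3}x\,\rho(x;\varepsilon)=\frac12\mu^{2\varepsilon}\Tr\Omega^{1/2-\varepsilon}=-\frac{\mathcal{A}}{32\pi^{2}\varepsilon}+O(1), \label{pole}
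\end{equation}
which defines $\mathcal{A}$. Varying the trace gives $c\,\delta E/\delta c=(1-2\varepsilon)\rho$. Hence
\begin{equation}
\rho(x;\varepsilon)=-\frac{\mathfrak{a}(x)}{32\pi^{2}\varepsilon}+\rho_{ren}(x;\mu)+O(\varepsilon),\qquad\mathfrak{a}=c\,\frac{\delta\mathcal{A}}{\delta c}. \label{laurent}
\end{equation}

To pass to $\Sigma$ we use, for $|\operatorname{Re}\varepsilon|<\frac12$,
\begin{equation}
D\Omega^{-1/2-\varepsilon}D=\frac{2\cos\pi\varepsilon}{\pi}\int_{0}^{\infty}d\eta\,\eta^{-2\varepsilon}\,G_{\eta},\qquad G_{\eta}=D(\Omega+\eta^{2})^{-1}D. \label{resolvent}
\end{equation}
In Appendix \ref{appB} we prove the following estimate. Suppose that two problems, each on $\Sigma$ or on a torus, have the same $c$ in a ball. Then on a smaller ball their operators $G_{\eta}$ differ by a continuous kernel bounded by $C(1+\eta)^{-2}$. The constant $C$ depends only on the two balls and on bounds for $c$, $1/c$ and finitely many derivatives of $c$ in the larger one.

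Near any point of $\Sigma$, the operator (\ref{resolvent}) is therefore that of a torus plus a continuous kernel which is holomorphic in $\varepsilon$. Adding the diagonal of this kernel to the continued torus expression defines $\rho(x;\varepsilon)$ on $\Sigma$. The choice of torus is immaterial, since the families for two tori have the same local symbol and differ by a smooth holomorphic kernel. Eq.~(\ref{laurent}) continues to hold. For $c=1$ on $\mathbb{R}^{3}$, scale invariance forces $\rho=0$, so the flat space subtraction is built in.

Let $d=\min_{A}|x-x_{A}|$. The function $\psi$ is positive and harmonic in the ball of radius $d$ about $x$. On the ball of radius $d/2$ we thus have $|\partial^{m}\ln c|\leq C_{m}d^{-m}$ for $m\geq1$, with universal constants. Rescale lengths by $d$ and divide $c$ by $c(x)$. Then
\begin{equation}
\rho(x;\varepsilon)=\frac{c(x)}{d^{4}}\left(\frac{\mu d}{c(x)}\right)^{2\varepsilon}\hat{\rho}_{x}(\varepsilon),
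\end{equation}
where $\hat{\rho}_{x}$ is the density of the rescaled problem at $\mu=1$.

Extend the rescaled $\ln c$ to a fixed torus with a fixed cutoff function. As $x$ varies, these extensions form a precompact family of smooth functions. Continuity on the torus and the locality estimate then bound the pole and the finite part of $\hat{\rho}_{x}$ uniformly in $x$. It follows that
\begin{equation}
|\rho_{ren}(x;\mu)|\leq C\,\frac{c(x)}{d^{4}}\left(1+\left|\ln\frac{\mu d}{c(x)}\right|\right). \label{bound}
\end{equation}
The right side is $O(|x|^{-4}\ln|x|)$ at the outer end. At an inner end $c\sim(d/a_{A})^{4}$, so it is $O(|\ln d|)$. The Casimir energy
\begin{equation}
E_{ren}(\mu)=\int d^{3}x\,\rho_{ren}(x;\mu)
\end{equation}
therefore converges absolutely, with no cutoff at any end or at the throat.

\subsection{The renormalization group equation}

Write $c=w^{2}$ and $\sigma=|\nabla w|^{2}/w$, with flat derivatives. In Appendix \ref{appA} we show that, for an arbitrary profile,
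\begin{equation}
\mathcal{A}=\int d^{3}x\left[\frac{59}{15}(\Delta w)^{2}+\frac{2}{3}\,\sigma\Delta w+\frac{2}{5}\,\sigma^{2}\right]. \label{A}
\end{equation}
In our case $w=\psi^{-2}$ with $\psi$ harmonic, so that $\sigma=4\psi^{-4}|\nabla\psi|^{2}$ and $\Delta w=\frac32\sigma$. Varying Eq.~(\ref{A}) first and then inserting the last relation, we find
\begin{equation}
\mathfrak{a}=\frac{187}{30}\,w\Delta\sigma-\frac95\,w\,\nabla\cdot(\sigma\nabla\ln w)-\frac{9}{10}\,\sigma^{2}. \label{alocal}
\end{equation}
No boundary terms arise on integrating by parts. Indeed $\sigma=O(|x|^{-4})$ at infinity, while $w=O(d^{2})$ and $\sigma$, $\nabla\sigma$ are bounded at the $x_{A}$. Hence $\int\mathfrak{a}=\mathcal{A}=\frac{41}{4}\int\sigma^{2}$.

The Ricci tensor of $\bar{g}=w^{-2}\delta$ is the traceless part of $w^{-1}\partial_{i}\partial_{j}w$. Therefore $\int\sqrt{\bar{g}}\,u^{2}R_{ij}R^{ij}=\frac23\int(\Delta w)^{2}=\frac32\int\sigma^{2}$, and
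\begin{equation}
\mathcal{A}=164\int d^{3}x\,\frac{|\nabla\psi|^{4}}{\psi^{8}}=\frac{41}{6}\int_{\Sigma}d^{3}x\sqrt{\bar{g}}\,u^{2}R_{ij}R^{ij}. \label{ABL}
\end{equation}
Eqs.~(\ref{rhoeps}) and (\ref{laurent}) give
\begin{equation}
\mu\frac{\partial E_{ren}}{\partial\mu}=-\frac{\mathcal{A}}{16\pi^{2}}. \label{rg}
\end{equation}
Since Eq.~(\ref{eigen}) gives $\Lambda V=-\kappa E_{ren}$, this proves Eq.~(\ref{main1}).

The pole depends on the masses, so it is not of the form of a cosmological term. It is absorbed by a curvature squared term $\lambda(\mu)\mathcal{A}$ in the energy, whose coupling obeys $\mu\,d\lambda/d\mu=1/16\pi^{2}$. The total $E=E_{ren}+\lambda\mathcal{A}$ is independent of $\mu$.

\subsection{The Schwarzschild background}

For $n=1$ and $a=GM/2$, the substitution $t=a/|x|$ gives
\begin{equation}
\mathcal{A}=164\,\frac{4\pi}{a}\int_{0}^{\infty}\frac{t^{4}\,dt}{(1+t)^{8}}=\frac{1312\pi}{105\,GM}. \label{AS}
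\end{equation}
Dilation covariance of Eq.~(\ref{rhoeps}) implies that $GME_{ren}$ is a function of $\mu GM$ alone. Eq.~(\ref{rg}) then determines its dependence on the mass:
\begin{equation}
E_{ren}=-\frac{82}{105\pi GM}\left[\ln(\mu GM)+b\right].
\end{equation}
The pure number $b$ is finite by Eq.~(\ref{bound}). We do not evaluate it, as it only enters the invariant scale $\mu_{0}=\mu\exp[b-16\pi^{2}\lambda(\mu)]$. In terms of that scale,
\begin{equation}
E(M)=-\frac{82}{105\pi GM}\ln(\mu_{0}GM). \label{EM}
\end{equation}
This function has a single stationary point, the absolute minimum
\begin{equation}
G\bar{M}=\frac{e}{\mu_{0}},\qquad E(\bar{M})=-\frac{82\,\mu_{0}}{105\pi e}.
\end{equation}
Multiplying by $-\kappa$, we obtain Eq.~(\ref{main2}). The sign of the extremal eigenvalue agrees with Eq.~(\ref{old}), and no extremization over the radial coordinate is needed.

For comparison with the W.K.B. density, Eq.~(\ref{alocal}) gives
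\begin{equation}
\mathfrak{a}(x)=\frac{8a^{2}\left(561|x|^{2}-266\,a|x|-54\,a^{2}\right)}{15\,(|x|+a)^{8}}.
\end{equation}
This decays like $M^{2}/r^{6}$ and vanishes with $M$. The corresponding quantity $m_{1}^{4}+m_{2}^{4}$ of Ref.~\cite{G04} behaves like $72/r^{4}$, even at $M=0$.

\subsection{Several bridges}

The last paragraph of Ref.~\cite{G04} proposes a renormalized treatment of many wormholes. Eqs.~(\ref{H2}), (\ref{bound}) and (\ref{ABL}) already hold for every $n$ and all separations. We now show that
\begin{equation}
\frac{656\pi}{105}\,\frac{1}{\sum_{A}a_{A}}\;\leq\;\mathcal{A}\;\leq\;\frac{656\pi}{105}\sum_{A}\frac{1}{a_{A}}. \label{many}
\end{equation}
The argument is an instance of the level set monotonicity of Colding and of Agostiniani and Mazzieri~\cite{CAM}.

Put $\varphi=\psi-1$ and $J(t)=\int_{\varphi=t}|\nabla\varphi|^{3}dS$. The coarea formula gives $\mathcal{A}=164\int_{0}^{\infty}(1+t)^{-8}J\,dt$. For a test function $f$ on $(0,\infty)$, integrate $f'(\varphi)|\nabla\varphi|^{4}$ and $f''(\varphi)|\nabla\varphi|^{4}$ by parts, using $\Delta\varphi=0$. This yields the weak derivatives
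\begin{equation}
J'=2\int_{\varphi=t}|\nabla\varphi|\,\varphi_{\nu\nu}\,dS,\qquad J''=2\int_{\varphi=t}\frac{|\nabla\nabla\varphi|^{2}}{|\nabla\varphi|}\,dS,
\end{equation}
where $\nu$ is the unit normal. Both are locally integrable, since the critical set of $\varphi$ has zero volume.

The Hessian of $\varphi$ is traceless, so $|\nabla\nabla\varphi|^{2}\geq\frac32\varphi_{\nu\nu}^{2}$. The Cauchy-Schwarz inequality gives $J'^{2}\leq\frac43JJ''$, which means that $J^{1/4}$ is convex. It vanishes at $t=0$, so $J/t^{4}$ is nondecreasing. The level sets are asymptotically round, and $J/t^{4}$ tends to $4\pi/\sum a_{A}$ as $t\rightarrow0$ and to $4\pi\sum a_{A}^{-1}$ as $t\rightarrow\infty$. With the integral in Eq.~(\ref{AS}), this proves Eq.~(\ref{many}).

Equality on either side requires $n=1$. The two bounds are approached when the punctures merge and when they separate. Among all the configurations (\ref{BL}) of given total mass, Schwarzschild is thus the unique one with the slowest running.

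\section{Summary and Conclusions}
\label{s5}

We have formulated the eigenvalue problem for the cosmological constant about an absolute minimum of the mass at fixed capacity. The longitudinal modes are pure gauge and the trace is fixed by the local constraint. What remains is the positive Hamiltonian (\ref{H2}), whose frequencies are free of the ambiguity (\ref{theta}). Its renormalized ZPE is finite for any number of bridges and runs according to Eq.~(\ref{main1}). On Schwarzschild it is given by Eq.~(\ref{EM}) for every mass.

These results have definite limits. They hold at one loop and refer to the capacity of a maximal slice, so that the lapse is $u^{2}$ rather than $1$. Holding another geometric quantity fixed would define another Casimir energy. The condition on the capacity acts as an external source, which is why the running does not conflict with the on-shell finiteness of one loop gravity~\cite{tHV}.

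The finite quantity is the product $\Lambda V$, so a fixed number of bridges induces no cosmological constant in an infinite volume. The scale $\mu_{0}$ is free, and nothing here predicts the observed value. A nonzero limit would require bridges at finite density, as in the foam model of Ref.~\cite{Foam}. The constant in the bound (\ref{bound}) does not depend on $n$, which should be useful in that problem.

\appendix

\section{The pole of the zeta function}
\label{appA}

We derive Eq.~(\ref{A}). The analogous problem for photons in a dielectric was treated in Ref.~\cite{BKV}. We follow the standard method of fixing universal coefficients on special backgrounds~\cite{Vassilevich}.

For a classical pseudodifferential operator $Q$ on a closed three-manifold, let $q_{-3}$ be the part of its symbol of degree $-3$. The residue
\begin{equation}
\Res Q=\frac{1}{(2\pi)^{3}}\int d^{3}x\int_{|k|=1}dS\,\tr q_{-3}(x,k)
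\end{equation}
is a trace, and $\mathcal{A}=-8\pi^{2}\Res\Omega^{1/2}$~\cite{Seeley}. Let $B$ be positive and elliptic of order two with scalar principal symbol, and let $U$ have order zero. The trace property and power counting give
\begin{equation}
\Res(B+U)^{1/2}=\Res\left[B^{1/2}+\tfrac12UB^{-1/2}-\tfrac18U^{2}B^{-3/2}\right]. \label{expand}
\end{equation}
For a scalar operator $-\hat{\Delta}+W$ of a three-metric $\hat{g}$, with traceless Ricci tensor $\hat{S}$, the heat kernel coefficients~\cite{Vassilevich} give
\begin{equation}
\mathcal{A}=\int d\hat{v}\left[\frac{|\hat{S}|^{2}}{60}+\frac12\Big(\frac{\hat{R}}{6}-W\Big)^{2}\right],\qquad4\pi^{2}\Res(-\hat{\Delta}+W)^{-1/2}=\int d\hat{v}\Big(\frac{\hat{R}}{6}-W\Big). \label{heat}
\end{equation}

For the operator (\ref{Omega}), the residue density is an $O(3)$ invariant polynomial in the derivatives of $w$. It contains four derivatives and is homogeneous of degree two in $w$. The possible terms are
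\[
w\Delta^{2}w,\quad\nabla w\cdot\nabla\Delta w,\quad|\nabla\nabla w|^{2},\quad(\Delta w)^{2},\quad w^{-1}\nabla\nabla w(\nabla w,\nabla w),\quad\sigma\Delta w,\quad\sigma^{2}.
\]
Integration by parts reduces them to three:
\begin{equation}
\mathcal{A}=\alpha_{1}X+\alpha_{2}Y+\alpha_{3}Z,\qquad X=\int(\Delta w)^{2},\quad Y=\int\sigma\Delta w,\quad Z=\int\sigma^{2}.
\end{equation}

\subsection{Planar profiles}

Take $c=c(z)$ on a torus, so that $Y=Z/3$. For a transverse momentum $(q,0)$ put $A=-\Delta=-\partial_{z}^{2}+q^{2}$. The TT momenta are of two types, which do not mix:
\begin{align}
&p_{yz}=iqf,\quad p_{xy}=-f', &&|p|^{2}=2\left(|f'|^{2}+q^{2}|f|^{2}\right),\\
&p_{zz}=q^{2}f,\quad p_{xz}=iqf',\quad p_{xx}=-f'',\quad p_{yy}=-Af, &&|p|^{2}=2|Af|^{2}+q^{2}\left(|f|^{2}\right)''.
\end{align}
The squared frequencies are the stationary values of $\|cp\|^{2}/\|D^{-1}p\|^{2}$. The denominator is $2\|f\|^{2}$ for the first type and $2\langle f,Af\rangle$ for the second. Thus $\Omega$ is unitarily equivalent, up to finitely many modes, to the direct sum of
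\begin{equation}
\Omega_{1}=\Omega_{0}+cc'',\qquad\Omega_{2}=S^{\ast}S+U,
\end{equation}
where
\begin{equation}
S=cA^{1/2},\qquad\Omega_{0}=SS^{\ast}=cAc,\qquad U=\tfrac12q^{2}A^{-1/2}(c^{2})''A^{-1/2}.
\end{equation}

The operator $\Omega_{0}$ is equivalent to $-\hat{\Delta}+\hat{R}/8$ for the metric $\hat{g}=c^{-2}\delta$. One has $d\hat{v}=w^{-6}d^{3}x$ and
\[
\hat{R}=8w^{3}(w''-2\sigma),\qquad|\hat{S}|^{2}=\tfrac83w^{6}(w''+\sigma)^{2},\qquad cc''=2w^{3}(w''+\sigma).
\]
Eq.~(\ref{heat}) gives
\begin{align}
\mathcal{A}[\Omega_{0}]&=\int\left[\tfrac{2}{45}(w''+\sigma)^{2}+\tfrac{1}{18}(w''-2\sigma)^{2}\right]=\tfrac{1}{10}X+\tfrac29Z,\label{A0}\\
\mathcal{A}[\Omega_{1}]&=\int\left[\tfrac{2}{45}(w''+\sigma)^{2}+\tfrac{1}{18}(5w''+8\sigma)^{2}\right]=\tfrac{43}{30}X+\tfrac{46}{9}Z.\label{A1}
\end{align}

For $\Omega_{2}$ we use Eq.~(\ref{expand}) with $B=S^{\ast}S$. The first term contributes $\mathcal{A}[\Omega_{0}]$, since $S^{\ast}S$ and $SS^{\ast}$ have the same nonzero spectrum.

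The third term needs only the principal symbol $\frac12(c^{2})''\sin^{2}\vartheta$ of $U$, where $\vartheta$ is the angle between $k$ and the $z$ axis. The angular average of $\sin^{4}\vartheta$ is $\frac{8}{15}$, and $(c^{2})''=4w^{3}(w''+3\sigma)$. This term therefore contributes
\begin{equation}
\frac{1}{15}\int\frac{[(c^{2})'']^{2}}{c^{3}}=\frac{16}{15}\int(w''+3\sigma)^{2}=\frac{16}{15}X+\frac{176}{15}Z. \label{third}
\end{equation}

For the second term, note that modulo smoothing operators
\[
A^{-1/2}(S^{\ast}S)^{-1/2}A^{-1/2}=c\,\Omega_{0}^{-3/2}c.
\]
With $F=c^{2}(c^{2})''$, its contribution is
\begin{equation}
-2\pi^{2}\Res\left(Fq^{2}\Omega_{0}^{-3/2}\right)=4\pi^{2}\frac{d}{dt}\Big|_{t=0}\Res\left(\Omega_{0}+tFq^{2}\right)^{-1/2}. \label{second}
\end{equation}
In the coordinate $ds=dz/c$, the operator on the right is equivalent to $-\partial_{s}^{2}+Q+q^{2}/\ell^{2}$, where $Q=-w^{3}w''$ and $\ell^{-2}=c^{2}+tF$. This is $-\hat{\Delta}+Q-\ell_{ss}/\ell$ for the metric $ds^{2}+\ell^{2}(dx^{2}+dy^{2})$, whose scalar curvature is $-4\ell_{ss}/\ell-2\ell_{s}^{2}/\ell^{2}$. The second integral in Eq.~(\ref{heat}) is then
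\[
-\int ds\,dx\,dy\left(\tfrac23\ell_{s}^{2}+Q\ell^{2}\right).
\]
At $t=0$ we have $\partial_{t}\ell=-\frac12F\ell^{3}$ and $\ell_{ss}/\ell=-2w^{3}(w''-\sigma)$. Eq.~(\ref{second}) becomes
\begin{equation}
-\int d^{3}x\,\frac{F}{c^{5}}\left(\frac23\frac{\ell_{ss}}{\ell}-Q\right)=\frac43\int(w''+3\sigma)(w''-4\sigma)=\frac43X-\frac{148}{9}Z. \label{secondvalue}
\end{equation}
Adding Eqs.~(\ref{A0}), (\ref{A1}), (\ref{third}) and (\ref{secondvalue}), we obtain $\frac{59}{15}X+\frac{28}{45}Z$. Hence
\begin{equation}
\alpha_{1}=\frac{59}{15},\qquad\frac{\alpha_{2}}{3}+\alpha_{3}=\frac{28}{45}. \label{planar}
\end{equation}

\subsection{The dilation invariant profile}

Now take $c=|x|$. The operator $\Omega$ commutes with dilations, and we compute all traces per unit of $\ln|x|$. Total divergences drop out, because their flux through a sphere does not depend on its radius. With $w=|x|^{1/2}$ one finds $(X,Y,Z)=\frac{\pi}{4}(9,3,1)$.

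In momentum space $\Omega=|k|P(-\Delta_{k})P|k|$. Its radial part equals $\xi^{2}+\frac14$ on $|k|^{-3/2+i\xi}$. Its angular part is $P\mathbf{L}^{2}P$, where $\mathbf{L}=\mathbf{J}-\mathbf{S}$ and $\mathbf{S}$ is the spin. On states of spin 2 and helicity $\pm2$ we have $\mathbf{S}^{2}=6$ and $P\,\mathbf{J}\cdot\mathbf{S}\,P=4$. Therefore $P\mathbf{L}^{2}P=j(j+1)-2$, and
\begin{equation}
\omega^{2}=\xi^{2}+\left(j+\tfrac12\right)^{2}-2,\qquad j\geq2,
\end{equation}
with multiplicity $2(2j+1)$ and measure $d\xi/2\pi$.

The heat trace is
\begin{equation}
\frac{2e^{2t}}{\sqrt{4\pi t}}\sum_{j\geq2}(2j+1)e^{-t(j+1/2)^{2}}=\frac{2e^{2t}}{\sqrt{4\pi t}}\left[\frac1t-\frac{47}{12}+\frac{3367}{480}\,t+O(t^{2})\right],
\end{equation}
where we removed $j=0,1$ from the sphere expansion $\frac1t+\frac1{12}+\frac{7}{480}t+\dots$. By the Mellin transform, $\mathcal{A}$ is the coefficient of $(4\pi t)^{-3/2}t^{2}$, which is $189\pi/20$. Thus
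\begin{equation}
9\alpha_{1}+3\alpha_{2}+\alpha_{3}=\frac{189}{5}.
\end{equation}
Together with Eq.~(\ref{planar}), this gives $\alpha_{2}=\frac23$ and $\alpha_{3}=\frac25$, and proves Eq.~(\ref{A}).

As an independent check of $\alpha_{1}$, put $c^{2}=1+v$. The second order term of $\Tr\Omega^{1/2}$ is the integral of $|\tilde{v}(q)|^{2}d^{3}q/(2\pi)^{3}$ against
\begin{equation}
-\frac14\int\frac{d^{3}k}{(2\pi)^{3}}\,\frac{|k||k'|}{|k|+|k'|}\,\frac{1+6y^{2}+y^{4}}{4},\qquad k'=k+q,\quad y=\hat{k}\cdot\hat{k}'.
\end{equation}
In the variables $|k|\pm|k'|$, the logarithmic part of this integral is found to be $-\frac{59}{1920\pi^{2}}|q|^{4}\ln k_{\max}$. Since $v=4(w-1)$ to first order, we recover $\alpha_{1}=\frac{59}{15}$.

\section{The locality estimate}
\label{appB}

Let $B'\Subset B$ be concentric balls on whose closures $c$ is smooth and positive. For $\eta>0$, let $\mathcal{H}$ be the completion of the smooth TT tensors in the norm
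\begin{equation}
\|p\|_{\eta}^{2}=\|cp\|^{2}+\eta^{2}\|D^{-1}p\|^{2}.
\end{equation}
Then $G_{\eta}=\sum_{j}p_{j}\otimes p_{j}$ for any orthonormal basis $\{p_{j}\}$ of $\mathcal{H}$. We split this sum as in the Markov decomposition of a free field.

The operator $T=\Delta^{2}P$ is a \emph{differential} operator of order four. Let $\mathcal{H}_{0}$ be the closure of $\{T\phi:\phi\in C_{c}^{\infty}(B)\}$. On this set
\[
\|T\phi\|_{\eta}^{2}=\|cT\phi\|^{2}-\eta^{2}\langle T\phi,\Delta\phi\rangle,
\]
which involves only $c|_{B}$. The contribution of $\mathcal{H}_{0}$ to $G_{\eta}$ is therefore the same for any two problems which agree on $B$. It remains to bound the contribution of the orthogonal complement.

A tensor $p\perp\mathcal{H}_{0}$ satisfies $T(c^{2}p)=\eta^{2}\Delta p$ in $B$. Since $Tp=\Delta^{2}p$, this reads
\begin{equation}
L_{\eta}p\equiv(-c^{2}\Delta+\eta^{2})(-\Delta)p=-[T,c^{2}]\,p. \label{local}
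\end{equation}
The commutator has order three, so $p$ is smooth in $B$.

Define $N_{s}(v)=\|v\|_{H^{s+4}}+\eta^{2}\|v\|_{H^{s+2}}$. Apply the elliptic estimate to $-\Delta$, and the elliptic estimate with parameter to $-c^{2}\Delta+\eta^{2}$. For $v$ supported in a fixed compact subset of $B$, they give
\begin{equation}
N_{s}(v)\leq C\left(\|L_{\eta}v\|_{H^{s}}+N_{s-1}(v)\right),
\end{equation}
uniformly in $\eta$.

Take $v=\zeta p$, where $\zeta$ is a cutoff function, and let $\zeta'$ be another one equal to $1$ near its support. The commutator $[L_{\eta},\zeta]$ is the sum of an operator of order three and $\eta^{2}$ times an operator of order one. Eq.~(\ref{local}) therefore gives $N_{s}(\zeta p)\leq CN_{s-1}(\zeta'p)$.

We iterate this inequality from $s=1$ down to $N_{-5}(\zeta'p)\leq C(1+\eta^{2})\|p\|_{H^{-1}(B)}$. Since $N_{1}(v)\geq(1+\eta^{2})\|v\|_{H^{3}}$, the Sobolev embedding yields
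\begin{equation}
\|p\|_{C^{1}(B')}\leq C\|p\|_{H^{-1}(B)}\leq\frac{C}{1+\eta}\,\|p\|_{\eta}.
\end{equation}
The last step uses the first term of the norm for $\eta\leq1$ and the second for $\eta\geq1$.

Evaluation at a point of $B'$ is thus a functional on $\mathcal{H}_{0}^{\perp}$ of norm at most $C(1+\eta)^{-1}$, and it depends continuously on the point. By Parseval's identity, the contribution of $\mathcal{H}_{0}^{\perp}$ to $G_{\eta}$ has a continuous kernel on $B'\times B'$ bounded by $C(1+\eta)^{-2}$. All the constants depend only on $B$, $B'$ and local bounds for $c$. This is the estimate used in section \ref{s4}.

\end{document}
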